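# Formality of moment-angle complexes of flag complexes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which flag simplicial complexes have a formal moment-angle complex. Over any field, formality holds exactly when the underlying graph can be built from points and cycles by joins and clique sums, and exactly when all triple Massey products vanish. In particular, a flag simple polytope has a formal moment-angle manifold if and only if it is a product of segments and polygons. We also show that every edge ideal with a linear resolution is minimally resolved by a dg algebra, and we classify the chordal graphs whose edge ideals are minimally resolved by dg algebras.

## 1. Introduction

Let $K$ be a simplicial complex with vertex set $V$, and let $k$ be a field. The moment-angle complex of $K$ is
$$\mathcal Z_K=\bigcup_{\sigma\in K}(D^2)^\sigma\times(S^1)^{V\setminus\sigma}.$$
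It is *formal over $k$* if $C^*(\mathcal Z_K;k)$ is connected to its cohomology by a zigzag of quasi-isomorphisms of associative dg algebras. For $k=\mathbb Q$ this is formality in the sense of rational homotopy theory [Sa].

Since Baskakov found the first non-formal examples [Ba], a basic problem in toric topology has been to decide from $K$ whether $\mathcal Z_K$ is formal. We solve it for *flag* complexes, that is, clique complexes of graphs.

### Previous results

On the positive side:

- A polygon gives a connected sum of products of two spheres (McGavran [Mc]).
- A flag complex gives a wedge of spheres exactly when its graph is chordal (Grbić–Panov–Theriault–Wu [GPTW]).
- Grbić and Theriault [GT] described the effect on $\mathcal Z_K$ of gluing complexes along a face.

On the negative side:

- Denham–Suciu [DS] and Grbić–Linton [GL1] classified the nontrivial triple Massey products of classes of degree three, in terms of six-vertex induced subgraphs.
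- Nontrivial Massey products pull back along edge contractions that satisfy the link condition [GL2].
- Pogorelov polytopes give non-formal manifolds (Zhuravleva [Zh]).

Limonchenko [Li] decided formality for graph-associahedra. To my knowledge, no characterization was known for flag complexes or for flag polytopes.

### New results

A graph $\Gamma$ is the *join* of its induced subgraphs $\Gamma[X]$ and $\Gamma[Y]$ if $V=X\sqcup Y$ and all edges between $X$ and $Y$ are present. It is the *clique sum* of $\Gamma[X\cup S]$ and $\Gamma[S\cup Y]$ if $V=X\sqcup S\sqcup Y$, the set $S$ is a clique, and there are no edges between $X$ and $Y$. In both cases $X$ and $Y$ are nonempty. The clique $S$ may be empty.

Let $\mathcal C$ be the smallest class of graphs that contains the one-vertex graph and all cycles of length at least five, and is closed under joins and clique sums.

An *obstruction* is a graph whose vertices can be labelled $1,\dots,6$ so that

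- $12,23,34,45,56$ are non-edges;
- $14,24,25,35,36$ are edges;
- at least one of the sets $\{13,46\}$, $\{15,46\}$, $\{15,16,26\}$ consists of edges.

An *induced minor* of a graph is a graph obtained from it by deleting vertices and contracting edges.

**Theorem A.** *Let $K$ be a flag complex with $1$-skeleton $\Gamma$, and let $k$ be any field. The following are equivalent.*

1. *$\mathcal Z_K$ is formal over $k$.*
2. *Every defined triple Massey product in $H^*(\mathcal Z_K;k)$ contains zero.*
3. *No induced minor of $\Gamma$ is an obstruction.*
4. *$\Gamma\in\mathcal C$.*

*The implications $(1)\Rightarrow(2)\Rightarrow(3)\Rightarrow(4)$ hold for every simplicial complex.*

So for flag complexes, formality is independent of the field and is detected by triple products. Flagness is needed for $(4)\Rightarrow(1)$: the highly connected non-formal examples of [Li] have complete $1$-skeleta.

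**Corollary B.** *The moment-angle manifold of a flag simple polytope $P$ is formal if and only if $P$ is combinatorially a product of segments and polygons.*

Call a graph $G$ *dg* if the minimal free resolution of $Q/I(G)$ is a graded-commutative dg $Q$-algebra. Here $Q=k[x_v:v\in V]$ and $I(G)$ is the edge ideal. We do not require the product to respect any internal grading.

Geller, Martin and Potts-Rubin classified dg trees and cycles [GMP]; see also [BCM]. Cointerval graphs [Sk], threshold graphs [GMMP] and split graphs [BDSW] are known to be dg. These three classes are properly contained in the class of graphs with chordal complement. By Fröberg's theorem [Frö], the latter are exactly the graphs whose edge ideals have linear resolutions.

**Theorem C.** *Over any field:*

1. *If $G$ is dg, then its complement lies in $\mathcal C$.*
2. *If $I(G)$ has a linear resolution, then $G$ is dg.*
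3. *Suppose $G$ has no induced $C_4$ or $C_5$; for example, $G$ may be chordal. Then $G$ is dg if and only if it has none of the following induced subgraphs: $C_6$, the path $P_6=123456$, and $P_6$ with one or both of the chords $13$, $46$ added.*

### Method

The key idea of [GMP] is *pruning*: multiplicative structure survives the deletion of variables. One six-vertex obstruction, due to Avramov [Av] and Katthän [Ka], then excludes all trees of large diameter. The remaining trees are handled by gluing.

We apply this strategy to the Koszul model of $\mathcal Z_K$, and allow contractions as well as deletions. The resulting obstruction (Proposition 2.1) is a version of those in [DS, GL1, GL2] that needs no link condition. The main new step is Theorem 3.3, which shows that every graph avoiding these obstructions decomposes.

## 2. Pruning, contraction and Massey products

Let $k[K]$ be the Stanley–Reisner ring, with generators $v_i$ of degree $2$. Its Koszul algebra is $\Lambda[u_i:i\in V]\otimes k[K]$, with $\deg u_i=1$ and $du_i=v_i$. We use two known facts. The Koszul algebra is quasi-isomorphic to $C^*(\mathcal Z_K;k)$ as a dg algebra [Fra]. Its projection onto
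$$B(K)=\big(\Lambda[u_i:i\in V]\otimes k[K]\big)/(v_i^2,\ u_iv_i)$$
is a quasi-isomorphism [BP, §3.2].

Order $V$. The algebra $B=B(K)$ has a basis of monomials $u_Jv_\sigma$ with $\sigma\in K$ and $J\cap\sigma=\emptyset$. Let $B_W$ be the subcomplex spanned by those with $J\cup\sigma=W$. Then $B_WB_{W'}\subseteq B_{W\cup W'}$, and this product is zero if $W$ and $W'$ meet. Hence $\bigoplus_{W'\subseteq W}B_{W'}$ is a dg algebra retract of $B$. This standard retraction is pruning for $B$.

Let $\Gamma$ be the $1$-skeleton of $K$, and let $\partial_i$ be the odd derivation $\partial/\partial u_i$ of the exterior algebra. For $i,j\in W$ put
$$[i]_W=v_i\,\partial_iu_W,\qquad [i,j]_W=v_iv_j\,\partial_i\partial_ju_W=-[j,i]_W.$$
The elements $[i]_W$ form a basis of $B_W$ in degree $|W|+1$. The element $[i,j]_W$ is zero unless $ij$ is an edge. Taking one such element for each edge of $\Gamma[W]$ gives a basis in degree $|W|+2$.

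For a function $f:W\to k$, write $f_W=\sum_i f(i)[i]_W$. Since $d=\sum_i v_i\partial_i$,
$$d f_W=\sum_{\{i,j\}\in E(\Gamma[W])}\big(f(j)-f(i)\big)[i,j]_W.\tag{2.1}$$
So $f_W$ is a cocycle exactly when $f$ is constant on the components of $\Gamma[W]$. For disjoint $W$ and $W'$,
$$f_W\,g_{W'}=\pm\sum_{i\in W,\ j\in W'}f(i)g(j)[i,j]_{W\cup W'}.\tag{2.2}$$
The sign depends only on $W$ and $W'$, because $\partial_i\partial_j(u_Wu_{W'})=(-1)^{|W|}\partial_iu_W\,\partial_ju_{W'}$.

**Proposition 2.1.** *Let $K$ be any simplicial complex whose $1$-skeleton has an obstruction $O$ as an induced minor. Then $B(K)$ has a triple Massey product that does not contain zero.*

*Proof.* Choose disjoint nonempty connected sets $V_1,\dots,V_6\subseteq V$ such that, for $r\ne s$, an edge joins $V_r$ to $V_s$ exactly when $rs\in E(O)$. Put
$$W_1=V_1\cup V_2,\quad W_2=V_3\cup V_4,\quad W_3=V_5\cup V_6,\quad W=W_1\cup W_2\cup W_3.$$
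Let $\chi^r$ be the indicator function of $V_r$. Since $12,34,56$ are non-edges, the elements
$$a_1=\chi^2_{W_1},\qquad a_2=\chi^3_{W_2},\qquad a_3=\chi^5_{W_3}$$
are cocycles. Since $23$ is a non-edge, $a_1a_2=0$. Since $45$ and $56$ are non-edges, (2.1) and (2.2) give $a_2a_3=\pm\, d\chi^5_{W_2\cup W_3}$.

Thus $\langle[a_1],[a_2],[a_3]\rangle$ is defined. Up to sign it is represented by $a_1\chi^5_{W_2\cup W_3}$, and so by
$$m=\sum_{i\in V_2,\ j\in V_5}[i,j]_W.$$
It suffices to show that $[m]\notin[a_1]H^*(B)+H^*(B)[a_3]$.

Suppose otherwise. Take components in $B_W$ of degree $|W|+2$ and absorb signs. We obtain
$$m=\sum_{i\in V_2,\ j\in W_2\cup W_3}f(j)[i,j]_W+\sum_{i\in W_1\cup W_2,\ j\in V_5}g(i)[i,j]_W+dh_W.\tag{2.3}$$
Here $f$ is constant on components of $\Gamma[W_2\cup W_3]$, $g$ is constant on components of $\Gamma[W_1\cup W_2]$, and $h$ is a function on $W$.

An edge inside one $V_r$ occurs only in the last term of (2.3), so $h$ is constant on each $V_r$. Write $f_r,g_r,h_r$ for the values on $V_r$. The edges $14,24,35,36$ give
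$$g_1=g_2=g_4,\qquad f_3=f_5=f_6.$$
Comparing coefficients in (2.3) along the edges $14,36,24,35,25$ gives, respectively,
$$h_4=h_1,\quad h_6=h_3,\quad h_2=h_4+f_4,\quad h_5=h_3-g_3,\quad f_5+g_2+h_5-h_2=1.$$
Put $x=h_3-h_1$, $y=g_1-g_3$ and $z=f_3-f_4$. These equations imply
$$x+y+z=1.$$
Each further edge imposes more conditions, through (2.3) and the local constancy of $f$ and $g$:

| edge | $13$ | $46$ | $15$ | $26$ | $16$ |
|---|---|---|---|---|---|
| condition | $x=y=0$ | $x=z=0$ | $x+y=0$ | $x+z=0$ | $x=0$ |

Each of the sets $\{13,46\}$, $\{15,46\}$, $\{15,16,26\}$ forces $x=y=z=0$. This is a contradiction. ∎

## 3. Graphs without obstructions

Call a graph *unobstructed* if none of its induced minors is an obstruction. A vertex is *complete* to a set if it is adjacent to every vertex of that set. A set is *anticonnected* if it induces a connected subgraph of the complement. We write $N(D)$ for the set of vertices outside $D$ that have a neighbour in $D$.

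**Lemma 3.1.** *The following graphs are obstructions.*

- **(O1)** *An induced $5$-cycle together with a vertex $w$ whose neighbourhood is neither a clique nor the whole cycle.*
- **(O2)** *The complements of $P_6$ and $C_6$.*
- **(O3)** *The complement of $P_6=123456$ with one or both of the chords $13$, $46$ added.*

*Proof.* In (O2) and (O3), label the vertices along the path or cycle. Then $13,46$ are edges in (O2), and $15,16,26$ are edges in (O3).

In (O1), choose nonadjacent neighbours $s,t$ of $w$ and a non-neighbour $z$ on the cycle. The vertex $z$ is adjacent to $s$ or $t$, say to $s$. Label $w=1$, $s=4$, $z=2$, and label the cycle $4,2,5,3,6$ in order. Then $46$ is an edge. Since $t\in\{3,5\}$, so is $13$ or $15$. ∎

**Lemma 3.2.** *Let $\Gamma$ be unobstructed. Let $C$ be an induced cycle of length at least five, and let $D$ be a connected set disjoint from $C$. If no vertex of $D$ is complete to $C$, then $N(D)\cap C$ is a clique.*

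*Proof.* We first show that $N(D)\cap C$ is a clique or all of $C$. If not, it contains nonadjacent vertices $s,t$ and omits a vertex $z$. Mark five vertices of $C$: the vertices $s,t,z$, an interior vertex of the $s$–$t$ arc that avoids $z$, and any fifth vertex. Contract each run of unmarked vertices into an adjacent marked vertex other than $z$. Contract $D$ to a point and delete all remaining vertices. The result is of type (O1), a contradiction.

Now use induction on $|D|$. The case $|D|=1$ follows from the hypothesis. If $|D|\ge2$, let $d,d'$ be two leaves of a spanning tree of $D$. By induction, each of $D\setminus\{d\}$ and $D\setminus\{d'\}$ has at most two neighbours in $C$. Hence $|N(D)\cap C|\le4<|C|$, so $N(D)\cap C$ is a clique. ∎

The next proof uses a maximal anticonnected set, a standard device in the theory of perfect graphs (see, for example, [MT]). Related decomposition theorems appear in [BPV].

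**Theorem 3.3.** *A nonempty unobstructed graph $\Gamma$ is a single vertex, a cycle of length at least five, a join, or a clique sum.*

*Proof.* **Case 1: $\Gamma$ has an induced $4$-cycle.**

Consider the anticonnected sets $T$ with $|T|\ge2$ for which the set $M$ of vertices complete to $T$ is not a clique. Two opposite vertices of the $4$-cycle form such a set. Choose $T$ maximal.

If $V=T\cup M$, then $\Gamma$ is a join. Otherwise let $D$ be a component of $\Gamma\setminus(T\cup M)$. Every vertex of $D$ has a non-neighbour in $T$.

*Claim (a): $N(D)\cap M$ is a clique.*

Suppose not. Then there is an induced path $b,d_1,\dots,d_r,b'$ with $r\ge1$, with $b,b'\in M$, and with interior in $D$.

If $r=1$, then $T\cup\{d_1\}$ is anticonnected and both $b$ and $b'$ are complete to it. This contradicts maximality.

So $r\ge2$. Contract $d_3,\dots,d_r$ into $b'$. In the resulting graph, $b,d_1,d_2,b'$ is an induced path whose ends are complete to $T$.

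In the complement of that graph, take a shortest path $d_1,t_1,\dots,t_q,d_2$ with interior in $T$. It exists because $T$ is anticonnected, and $q\geq1$. Then
$$d_1,t_1,\dots,t_q,d_2,b,b'$$
is an induced cycle of length $q+4$ in the complement.

If $q\ge2$, this cycle contains an induced $C_6$ or $P_6$, which gives (O2). If $q=1$, its five vertices also induce a $5$-cycle in the graph itself. The vertex $t_1$ has a non-neighbour $t'\in T$, and $t'$ is adjacent to the nonadjacent vertices $b$ and $b'$. This gives (O1). Claim (a) follows.

Since $M$ is not a clique, we can now fix nonadjacent $b,b'\in M$ with $b'\notin N(D)$.

*Claim (b): $N(D)\cap T$ is a clique.*

Suppose not. Then there is an induced path $t,d_1,\dots,d_r,t'$ with $r\ge1$, with $t,t'\in T$, and with interior in $D$.

If $r\ge2$, adding $b'$ gives an induced cycle of length at least five. The vertex $b$ is adjacent to $t$ and $t'$ but not to $b'$. This contradicts Lemma 3.2.

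So $r=1$; write $d=d_1$. Let $T'$ be the component containing $t$ and $t'$ in the complement of $\Gamma[N(d)\cap T]$. Then $T'\ne T$, because $d\notin M$. Since $T$ is anticonnected, some $p\in T'$ has a non-neighbour $s\in T\setminus T'$. By the definition of $T'$, the vertex $s$ is not adjacent to $d$. Since $|T'|\geq 2$, the vertex $p$ also has a non-neighbour $p'\in T'$. Label
$$(p',p,s,d,b',b)=(1,2,3,4,5,6).$$
The non-edges among these vertices are $12,23,34,45,56$, and possibly $13$ and $46$. This gives (O2) or (O3). Claim (b) follows.

All edges between $T$ and $M$ are present, so the two claims show that $N(D)$ is a clique. It separates $D$ from $b'$. Hence $\Gamma$ is a clique sum.

**Case 2: $\Gamma$ has no induced $4$-cycle, but has an induced cycle $C$ of length at least five.**

Let $U$ be the set of vertices complete to $C$. It is a clique, since otherwise there would be an induced $4$-cycle. If $V=C\cup U$, then $\Gamma$ is a cycle or a join.

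Otherwise let $D$ be a component of $\Gamma\setminus(C\cup U)$. By Lemma 3.2, $N(D)\cap C$ is a clique. Hence $N(D)$ is a clique, and it separates $D$ from some vertex of $C$.

**Case 3: $\Gamma$ is chordal.**

By Dirac's theorem [Di], $\Gamma$ is complete or a clique sum. A complete graph is a single vertex or a join. ∎

**Remark 3.4.** Suppose $\Gamma$ has no induced $C_5$ and no induced pair of disjoint edges. Then it has no induced path on five vertices and no induced cycle of length at least five. In the proof above, Case 2 and type (O1) cannot occur, Lemma 3.2 is not needed, and no edge is contracted. So if such a $\Gamma$ has no *induced subgraph* of type (O2) or (O3), then it is a single vertex, a join or a clique sum.

## 4. Formality

**Lemma 4.1.** *If $K$ is a cycle of length at least five, then $B(K)$ is formal.*

*Proof.* By [Mc] (see also [BP, §4.6]), $\mathcal Z_K$ is a connected sum of products $S^p\times S^q$ with $p,q\ge3$. Up to homotopy, it is therefore a wedge of spheres with one cell attached along a sum of Whitehead products.

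Its Adams–Hilton model [AH] is the tensor algebra on cycles $a_i,b_i$ and one further generator $c$, with $dc=\sum_i\pm[a_i,b_i]$. This is the cobar construction $\Omega L$ of a graded coalgebra $L$ with zero differential.

The cochain algebra of a simply connected finite complex is quasi-isomorphic to the dual of the bar construction of its Adams–Hilton model [FHT]. The bar construction of $\Omega L$ is quasi-isomorphic to $L$. So $C^*(\mathcal Z_K;k)$ is quasi-isomorphic to the dual of $L$, which has zero differential. ∎

The next lemma is an algebraic counterpart of the gluing theorem of [GT].

**Lemma 4.2.** *Let $K=K_1\cup K_2$, where $K_1\cap K_2$ is the full simplex on a possibly empty set $S$. If $B(K_1)$ and $B(K_2)$ are formal, then so is $B(K)$.*

*Proof.* For dg algebra maps $\alpha:A_1\to N$ and $\beta:A_2\to N$, the homotopy pullback is the dg algebra with degree $n$ part $A_1^n\oplus A_2^n\oplus N^{n-1}$ and operations
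$$d(p,q,w)=(dp,\ dq,\ \alpha p-\beta q-dw),$$
$$(p,q,w)(p',q',w')=\big(pp',\ qq',\ (-1)^{|p|}\alpha(p)w'+w\beta(q')\big).$$
By the five lemma, this construction preserves quasi-isomorphisms of diagrams. If $\alpha$ is surjective, the ordinary fibre product includes into it by a quasi-isomorphism.

Let $X\cup S$ and $S\cup Y$ be the vertex sets of $K_1$ and $K_2$, with $X,S,Y$ disjoint. Put $B_i=B(K_i)$ and $B_0=B(K_1\cap K_2)$. Let $\Lambda_X$ and $\Lambda_Y$ be the exterior algebras on the $u_i$ with $i\in X$ and $i\in Y$, with zero differential. The monomial basis shows that $B(K)$ is the fibre product of the surjections
$$B_1\otimes\Lambda_Y\longrightarrow\Lambda_X\otimes B_0\otimes\Lambda_Y\longleftarrow\Lambda_X\otimes B_2.$$
The augmentation $B_0\to k$ is a quasi-isomorphism. So $B(K)$ is quasi-isomorphic to the homotopy pullback of
$$B_1\otimes\Lambda_Y\longrightarrow\Lambda_X\otimes\Lambda_Y\longleftarrow\Lambda_X\otimes B_2,\tag{4.1}$$
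where both maps kill every $v_j$.

Let $B_i'\subseteq B_i$ be spanned by $1$ and by the basis monomials that contain some $v_j$, omitting the monomial $\pm[\min W]_W$ for each nonempty $W$. This is a dg subalgebra, because products and differentials of these monomials contain at least two $v$'s. The quotient complex has basis $u_W$, $[\min W]_W$ for $W\neq\emptyset$, with $du_W=[\min W]_W$. It is acyclic.

We may therefore replace $B_i$ by $B_i'$ in (4.1). The maps $B_1'\to\Lambda_X$ and $B_2'\to\Lambda_Y$ factor through the augmentations to $k$.

Put $H_i=H^*(B_i')$, so that $H_i^0=k$ and $H_i^1=0$. Thus $B_i'$ has a free minimal model with generators in positive degrees [HL]. By formality, this model maps quasi-isomorphically to $H_i$ as well as to $B_i'$. Both maps preserve augmentations for degree reasons. Hence we may replace (4.1) by
$$H_1\otimes\Lambda_Y\longrightarrow\Lambda_X\otimes\Lambda_Y\longleftarrow\Lambda_X\otimes H_2,$$
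where the maps kill the positive-degree parts $H_i^+$.

In the homotopy pullback of this diagram, consider the span of the unit and of all triples $(p,q,w)$ with
$$p\in H_1^+\otimes\Lambda_Y,\qquad q\in\Lambda_X\otimes H_2^+,\qquad w\in\Lambda_X^+\otimes\Lambda_Y^+.$$
This is a subalgebra with zero differential. It consists of the kernel of $(p,q)\mapsto\alpha p-\beta q$ and a complement to the image of that map. Its inclusion is therefore a quasi-isomorphism. ∎

### Proof of Theorem A

The implication $(1)\Rightarrow(2)$ is standard, and $(2)\Rightarrow(3)$ is Proposition 2.1. Induced subgraphs of unobstructed graphs are unobstructed, so $(3)\Rightarrow(4)$ follows from Theorem 3.3 by induction on $|V|$. None of these steps uses flagness.

For $(4)\Rightarrow(1)$, use induction on the construction of $\Gamma$.

- For a single vertex, $B(K)$ is quasi-isomorphic to $k$.
- Cycles are covered by Lemma 4.1.
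- For a join, flagness gives $K=K_1*K_2$. Then $B(K)=B(K_1)\otimes B(K_2)$ is formal.
- For a clique sum, flagness shows that $K$ is a union of the two clique complexes along a simplex. Lemma 4.2 applies. ∎

### Proof of Corollary B

Let $K$ be the boundary complex of the dual of $P$. Products of polytopes correspond to joins of these complexes. So a product of segments and polygons has its graph in $\mathcal C$.

Conversely, suppose the graph of $K$ lies in $\mathcal C$. It is not a single vertex. If it is a cycle, then $P$ is a polygon.

If it is a join of two members of $\mathcal C$, then $K=K_1*K_2$. Each factor is the link of a facet of the other, so it is again a flag polytopal sphere. We conclude by induction.

Finally, suppose it is a clique sum along $S$. Then $|K|\setminus|S|$ is disconnected. By Alexander duality, removing a nonempty closed simplex from a sphere leaves a connected space. So $S=\emptyset$ and $K=S^0$, and $P$ is a segment. ∎

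## 5. Minimal resolutions of edge ideals

For $U\subseteq V$, let $\operatorname{Kos}(U)$ be the Koszul complex over $Q$ on the variables indexed by $U$. Let $(U)$ be the ideal they generate, and put $\mathfrak m=(V)$.

Call $G$ *strongly dg* if the minimal resolution $F$ of $Q/I(G)$ has a multigraded dg algebra structure that admits a multigraded dg algebra map $F\to\operatorname{Kos}(U)$ for every vertex cover $U$ of $G$. A single vertex is strongly dg. Taking tensor products shows that disjoint unions of strongly dg graphs are strongly dg.

Adding a vertex over a vertex cover was studied in [GMMP]. There, a product on the new resolution is obtained from a multiplicative comparison map. The point of the next lemma is that such maps can be carried along for all vertex covers at once.

**Lemma 5.1.** *Suppose $G'=G\setminus v$ is strongly dg and $U=N(v)$ is a vertex cover of $G'$. Then $G$ is strongly dg.*

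*Proof.* Put $x=x_v$ and $L=\operatorname{Kos}(U)$. Extend the resolution $F'$ for $G'$ and its map $\tau:F'\to L$ to $Q$. Put
$$E=F'\otimes_Q\operatorname{Kos}(\{v\})=F'\oplus\varepsilon F',\qquad\partial\varepsilon=x.$$
Define the dg algebra
$$A=\{(w,\ a+\varepsilon b)\in L\times E:\ w\equiv\tau(a)\bmod x\}.$$
There is an exact sequence $0\to A\to L\times E\to L/xL\to0$. The complexes $L$, $E$ and $L/xL$ have homology only in degree zero, where it is $Q/(U)$, $Q/(I(G'),x)$ and $Q/((U),x)$. Since $I(G')\subseteq(U)$,
$$(U)\cap(I(G'),x)=I(G')+x(U)=I(G).$$
It follows that $A$ is a resolution of $Q/I(G)$.

As a module, $A=F'\oplus xL\oplus\varepsilon F'$, where $a\in F'$ is embedded as $(\tau a,a)$. In particular $A$ is free. The first two summands are subcomplexes, and in this decomposition
$$\partial(\varepsilon b)=(xb,\ -x\tau(b),\ -\varepsilon\,\partial b).$$
For $i\ge1$, the module $F'_i$ is generated in degrees greater than $i$, while $L_i$ is generated in degree $i$. So $\tau(F'_i)\subseteq\mathfrak mL_i$. Hence $\partial A_i\subseteq\mathfrak mA_{i-1}$ for $i\ge2$.

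Define a dg subalgebra $F\subseteq A$ by
$$F_0=Q\cdot1,\qquad F_1=\{a\in A_1:\partial a\in F_0\},\qquad F_i=A_i\quad(i\ge2).$$
The map $A_1\to A_0/F_0\cong Q$ sends $\varepsilon$ to a generator. Therefore $A_1=F_1\oplus Q\varepsilon$, and $A/F$ is exact. So $F$ is a free resolution of $Q/I(G)$. It is minimal, by the previous paragraph and because $F_1$ is a direct summand of $A_1$.

Now let $U'$ be a vertex cover of $G$. If $v\notin U'$, then $U\subseteq U'$, and we use $F\to L\subseteq\operatorname{Kos}(U')$. If $v\in U'$, then $U'\setminus\{v\}$ covers $G'$, and we use
$$F\to E\to\operatorname{Kos}(U'\setminus\{v\})\otimes_Q\operatorname{Kos}(\{v\})=\operatorname{Kos}(U').\qquad∎$$

### Proof of Theorem C

Let $\Gamma$ be the complement of $G$, and let $K$ be its clique complex. Then $Q/I(G)=k[K]$.

**(1)** If the minimal resolution $F$ is a dg algebra, then
$$F\otimes_Qk\longleftarrow F\otimes_Q\operatorname{Kos}(V)\longrightarrow k[K]\otimes_Q\operatorname{Kos}(V)$$
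are quasi-isomorphisms of dg algebras. The left side has zero differential. So every triple Massey product in the Koszul algebra contains zero.

The grading here is homological. It agrees modulo $2$ with the grading of Section 2, and the cocycles in Proposition 2.1 are homogeneous for both. That proposition therefore shows that $\Gamma$ is unobstructed. By Theorem A, $\Gamma\in\mathcal C$.

**(2)** By Fröberg's theorem $\Gamma$ is chordal, so it has a vertex $v$ whose neighbours form a clique [Di]. Equivalently, the neighbourhood of $v$ in $G$ is a vertex cover of $G\setminus v$. By Lemma 5.1 and induction, $G$ is strongly dg.

**(3)** The complements of the listed graphs are the graphs (O2) and (O3). So the condition is necessary, by the proof of (1).

Conversely, assume the condition. We show by induction that $G$ is strongly dg. By Remark 3.4, $\Gamma$ is a single vertex, a join or a clique sum. The first case is clear, and in the second $G$ is a disjoint union of smaller graphs.

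In the third case write $V=X\sqcup S\sqcup Y$. In $G$, the set $S$ is independent and all edges between $X$ and $Y$ are present. Since $G$ has no induced $C_4$, one of $X$ and $Y$, say $Y$, is a clique of $G$. Take $v\in Y$. All its non-neighbours in $G$ lie in $S$, so its neighbourhood is a vertex cover of $G\setminus v$. Lemma 5.1 completes the proof. ∎

We do not claim the converse of Theorem C(1) for arbitrary graphs.
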